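\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\p{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The range of the dressing scheme for hierarchies of quasiclassical SDYM type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which smooth solutions of quasiclassical SDYM hierarchies
come from the nonlinear Riemann-Hilbert problem on the real line.
In every dimension, these are locally the solutions analytic in the
vector field variables; no analyticity in the times is needed.
For one-dimensional vector fields, a real form of the problem is globally
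solvable for data of any size, and it extends every real germ of this class
to a global smooth solution of the whole hierarchy.
The analyticity condition is sharp: solutions with any prescribed
subexponential decay of Fourier coefficients can fail to have a wave function
for all nonreal values of the spectral parameter.
\end{abstract}

\section{Introduction}
The self-dual Yang-Mills (SDYM) equations for the Lie algebra of vector fields
on the line express the commutativity of the operators
\[
L_1=\p_{t_1}-\lambda\p_{y_1}+v_{y_1}\p_x,\qquad
L_2=\p_{t_2}-\lambda\p_{y_2}+v_{y_2}\p_x .
\]
They amount to the five-dimensional equation
\begin{equation}
v_{t_1y_2}-v_{t_2y_1}+v_{y_1}v_{xy_2}-v_{y_2}v_{xy_1}=0,
\label{5eq}
\end{equation}
a relative of the universal hierarchy \cite{MS04} and of the
(2+1)-dimensional Pavlov equation \cite{Pav}.

Bogdanov and Pavlov \cite{BP17} obtained the hierarchy of (\ref{5eq}) and its
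multidimensional analogues as a reduction of the general linearly degenerate
hierarchy. We use the recursive form of this hierarchy.
Take $m$ series of real times $t^k_n$, $1\leqslant k\leqslant m$,
$1\leqslant n\leqslant N$, where $N\geqslant2$ is arbitrary.
Let $x=(x_1,\dots,x_P)$, and let $v(t,x)$ take values in $\C^P$.
For $\alpha=(k,n)$ with $n<N$, put $\alpha'=(k,n+1)$,
$\p_\alpha=\p/\p t^k_n$ and $v_\alpha=\p_\alpha v$. The linear equations are
\begin{equation}
L_\alpha\Psi:=(\p_{\alpha'}-\lambda\p_\alpha+v_\alpha\cdot\p_x)\Psi=0,
\label{lin}
\end{equation}
and the operators $L_\alpha$ commute if and only if
\begin{equation}
\p_{\alpha'}v_\beta-\p_{\beta'}v_\alpha+[v_\alpha,v_\beta]=0,
\qquad [a,b]=b_xa-a_xb .
\label{hier}
\end{equation}
Equation (\ref{5eq}) corresponds to $(P,m,N)=(1,2,2)$, and the
four-dimensional equation of \cite{BP17} to $(1,1,3)$.
The case $(2,2,2)$ with divergence-free $v$ leads to the six-dimensional
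heavenly equation \cite{PP}, \cite{BP19}.

The polynomials $w^k(\lambda)=\sum_n t^k_n\lambda^{n-1}$ always solve
(\ref{lin}). The dressing scheme of \cite{BP17} finds the remaining wave
functions $\Psi=x+v/\lambda+\dots$ from the Riemann-Hilbert problem
\begin{equation}
\Psi^+=F(\lambda,\Psi^-,w(\lambda)),\qquad w=(w^1,\dots,w^m).
\label{RH}
\end{equation}
In \cite{BP17}, \cite{BP19} the generality of the scheme is estimated by
counting the arguments of $F$. Our aim is to find exactly which solutions it
produces, and to see whether they exist for all times.

For solutions analytic in all variables, dressing data can be found by the
holomorphic Frobenius theorem, as is usual in twistor theory
\cite{Ward}, \cite{Tak}. For smooth solutions this argument is not available.
The unit circle used in \cite{BP17} is also unsuitable, since at nonreal
$\lambda$ the data have to be holomorphic in $w$.
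Following Manakov and Santini \cite{ManSan}, we take the real line as the contour.
In their method, the existence of wave functions holomorphic in a half-plane
is an assumption. Grinevich, Santini and Wu \cite{GSW} proved it for the Pavlov
equation, where the linear problem is a Beltrami equation (see also \cite{Wu}).
System (\ref{lin}) is in general not elliptic, and their argument does not apply.
For the gauge group $U(n)$, a correspondence for smooth global solutions was
given by Mason \cite{Mason}.

Let $\Delta^\pm$ be the closures of the half-planes $\pm\im\lambda>0$ in the
Riemann sphere. Smooth means $C^\infty$, and on $\Delta^\pm$ this includes the
point $\infty$. A function is \emph{flat} if it vanishes at $\lambda=\infty$
with all its derivatives. A function of real $\lambda$ and other variables is
\emph{rapidly decreasing} if it and each of its derivatives are
$O(|\lambda|^{-r})$ for all $r$, uniformly in the other variables.

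By \emph{dressing data} we mean a smooth map $F(\lambda,X,W)$ from
$\R\times\Omega\times\R^m$ to $\C^P$, with $\Omega\subset\C^P$ open, such that
$F$ is holomorphic in $X$ and $F-X$ is rapidly decreasing.
A \emph{regular solution} of (\ref{RH}) is a pair $\Psi^\pm(\lambda,t,x)$,
smooth for $\lambda\in\Delta^\pm$ and real $(t,x)$ near the origin, holomorphic
in $\lambda$ in the open half-planes, with $\Psi^\pm|_{\lambda=\infty}=x$ and
$\det\Psi^\pm_x\neq0$. Its \emph{potential} $v$ is the coefficient of $1/\lambda$
at infinity. A germ $v(t,x)$ is \emph{$x$-analytic} if it is the restriction of
a smooth function of real $t$ and complex $x$ that is holomorphic in $x$.

\begin{thm}\label{T1}
Let $P$, $m$, $N$ be arbitrary. A smooth germ $v$ is the potential of a regular
solution of (\ref{RH}), for some dressing data, if and only if it is an
$x$-analytic solution of (\ref{hier}). If in addition
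$\operatorname{div}_xv=0$, the data can be chosen with $\det F_X=1$.
\end{thm}

For $P=1$ there is a real form of the problem, in the spirit of \cite{GSW} and
of the holomorphic discs of LeBrun and Mason \cite{LM}.
By \emph{real dressing data} we mean a smooth function
$\gamma(\lambda,W,\xi)$ from $\R\times\R^m\times\R$ to $\C$ such that
$\gamma-\xi$ is $2\pi$-periodic in $\xi$ and rapidly decreasing, and each map
$\xi\mapsto\gamma(\lambda,W,\xi)$ is an injective immersion.
Denote its image by $\Gamma(\lambda,W)$. We look for $\Psi$ continuous on
$\Delta^+$ and holomorphic inside, with
\begin{equation}
\Psi(\lambda)\in\Gamma(\lambda,w(\lambda))\quad(\lambda\in\R),
\qquad \Psi(\infty)=x .
\label{RHreal}
\end{equation}

\begin{thm}\label{T2}
Let $P=1$. For all real dressing data, all $N$ and all
$(t,x)\in\R^{mN}\times\R$, problem (\ref{RHreal}) has a unique solution.
It is smooth in $(\lambda,t,x)$, and its potential is a real solution of
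(\ref{hier}) on the whole space, periodic in $x$.
Every real $x$-analytic germ of a solution of (\ref{hier}) is obtained in this way.
\end{thm}

The same data $\gamma$ serve for every $N$. Thus every real $x$-analytic germ
solving (\ref{5eq}) extends to a smooth solution on $\R^5$, and this solution
can be continued along all higher flows for all real times.

\subsection{Towards the limits of the scheme}
Let $P=1$ and $y_k=t^k_1$. Consider a function $v(x,y)$, independent of the
other times, such that
\begin{equation}
v_{y_k}=s_k(y)\,c(x,y),\qquad 1\leqslant k\leqslant m,
\label{stat}
\end{equation}
with a common factor $c$. All terms of (\ref{hier}) vanish, so $v$ solves the
whole hierarchy. The example $v=V(x,s(y))$, with $V$ analytic and $s$ an arbitrary
smooth function, shows that Theorems \ref{T1} and \ref{T2} cover solutions that
are not analytic in the times.

Problem (\ref{RHreal}) involves no analyticity of the data, so one might expect
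it to produce all smooth real solutions. The same family shows that it does not.
Call a solution \emph{obstructed} if, for every nonreal $\lambda$ and every
point with $y=0$, each $C^1$ solution of (\ref{lin}) near that point has
$\Psi_x=0$ there.

\begin{thm}\label{T3}
Let $P=1$, and let $m$, $N$ be arbitrary. Suppose that
$\omega(k)/\log k\to\infty$ and $\omega(k)/k\to0$ as $k\to\infty$.
There is an increasing sequence of positive integers $k_j$ such that the smooth solution
\begin{equation}
v=\frac{y_1^2}{2}+\frac{y_1^3}{3}\sum_{j=1}^\infty e^{-\omega(k_j)}\cos k_jx
\label{example}
\end{equation}
is obstructed. There is also a smooth real obstructed solution whose Hessian
$(v_{y_ky_l})$ at $y=0$ is nondegenerate, equal to
$\operatorname{diag}(1,-1,\dots,-1)$.
\end{thm}

Near $y=0$, these solutions cannot come from any dressing scheme, with any
contour or in $\bar\p$ form, that gives a $C^1$ wave function with
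$\Psi_x\neq0$ at even one nonreal $\lambda$. On the other hand, if
$\omega(k)\geqslant ck$ with $c>0$, then (\ref{example}) is $x$-analytic and
Theorems \ref{T1} and \ref{T2} apply.

\section{Quasiclassical SDYM type hierarchies and the Riemann-Hilbert problem
on the real line}
We first prove the direct part of Theorem \ref{T1}. The main work is the
converse, for which we construct wave functions holomorphic in a half-plane
and smooth up to its boundary. The last two subsections treat
Theorems \ref{T2} and \ref{T3}.

\subsection{The dressing scheme}
Let $\Psi^\pm$ be a regular solution of (\ref{RH}), and put $f=F-X$.
The difference $\Psi^+-\Psi^-$ is flat, so both functions have the same
potential. Since $L_\alpha w=0$, on the real line we have
\[
L_\alpha\Psi^+=F_XL_\alpha\Psi^-,\qquad \Psi^+_x=F_X\Psi^-_x .
\]
Hence $(\Psi^\pm_x)^{-1}L_\alpha\Psi^\pm$ are the two halves of an entire
function. The expansion $\Psi^\pm=x+v/\lambda+O(\lambda^{-2})$ shows that it is
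$O(1/\lambda)$, so it vanishes. Thus $[L_\alpha,L_\beta]\Psi^\pm=0$, and the
invertibility of $\Psi^\pm_x$ gives (\ref{hier}). This is the usual dressing argument.

To prove that $v$ is $x$-analytic, let $\mathcal H$ be the space of
$\C^P$-valued functions of Sobolev class $H^1$ on the circle $\R\cup\{\infty\}$
that vanish at $\infty$. It is the direct sum of the subspaces $\mathcal H^\pm$
of functions extending holomorphically to $\Delta^\pm$.
For $\psi^\pm=\Psi^\pm-x\in\mathcal H^\pm$, problem (\ref{RH}) reads
\[
\psi^+-\psi^--f(\lambda,x+\psi^-,w)=0 .
\]
The left side is a smooth map into $\mathcal H$, holomorphic in $\psi^\pm$ and
in complex $x$. Its derivative in $\psi^\pm$ at the given solution,
\[
(\phi^+,\phi^-)\mapsto
\Psi^+_x\left((\Psi^+_x)^{-1}\phi^+-(\Psi^-_x)^{-1}\phi^-\right),
\]
is invertible. By the implicit function theorem, $\psi^\pm$ extend to complex
$x$, smoothly in $(t,x)$ and holomorphically in $x$. The same is then true of
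\[
v=-\frac1{2\pi i}\int_\R f(\lambda,x+\psi^-,w)\,d\lambda .
\]

\subsection{One pair of times}
The variable $\mu=(\lambda-i)/(\lambda+i)$ identifies $\Delta^+$ with the closed
unit disc. In this subsection and the next, a function is \emph{admissible} if it
is smooth on $\Delta^+\times U\times\Omega$, holomorphic in $\lambda$ in the
interior, and holomorphic in the variable of $\Omega$. Here $U$ is a
neighbourhood of zero in the real times, and $\Omega\subset\C^P$ is a polydisc
centred at zero.

We begin with the operator $D_\nu=\p_{\bar z}-\nu\p_z$ on a plane with complex
coordinate $z$. It is elliptic for $|\nu|<1$ and degenerates for $|\nu|=1$.
For linear matrix equations, solutions holomorphic in $\nu$ are known as
holomorphic integrating factors \cite{Nov}, \cite{ER}, \cite{BoP}.
We need a nonlinear version with parameters, and we include the linear
estimate for completeness.

\begin{prop}\label{PK}
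There are convolution operators $K_\nu g=G_\nu*g$, $|\nu|\leqslant1$, such that
$D_\nu K_\nu g=g$ on $|z|<1$ whenever $g$ is supported in $|z|\leqslant2$.
The Fourier transform $\hat G_\nu(\zeta)$ is holomorphic in $|\nu|<1$, smooth in
$\nu$ up to the boundary, and satisfies
\begin{equation}
|\p_\nu^r\hat G_\nu(\zeta)|\leqslant C_r(1+|\zeta|)^r,\qquad r\geqslant0 .
\label{Gest}
\end{equation}
\end{prop}

\begin{proof}
For $|\nu|<1$, the locally integrable function $-2i/(\zeta-\nu\bar\zeta)$ is the
Fourier transform of a fundamental solution of $D_\nu$. Let $G_\nu$ be this
fundamental solution multiplied by a radial cutoff equal to 1 on
$|z|\leqslant4$. Then, for a fixed radial Schwartz function $\phi$,
\[
\p_\nu^r\hat G_\nu(\zeta)=r!\int
\frac{\bar\eta^{\,r}\phi(\zeta-\eta)}{(\eta-\nu\bar\eta)^{r+1}}\,d\eta_1d\eta_2,
\qquad \eta=\eta_1+i\eta_2 .
\]
After a rotation we may assume $0\leqslant\nu<1$, so that
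$\eta-\nu\bar\eta=(1-\nu)\eta_1+i(1+\nu)\eta_2$.
For $\eta_1\neq0$, integrate by parts $r$ times in $\eta_2$. Up to a bounded
factor, the inner integral becomes a Cauchy integral along the real line of
$\psi=\p_{\eta_2}^r(\bar\eta^{\,r}\phi(\zeta-\eta))$.
It is bounded by $C\|\psi(\eta_1,\cdot)\|_{H^1(\R)}$, wherever the pole lies.
Integration in $\eta_1$ gives (\ref{Gest}). These bounds also give the smooth
extension to $|\nu|=1$, where the equation holds by continuity.
\end{proof}

Thus $\p_\nu^rK_\nu$ maps $H^{s+r}(\R^2)$ to $H^s(\R^2)$, uniformly in $\nu$.

\begin{prop}\label{PN}
Let $d\geqslant1$ be an integer and $\nu=\mu^d$. Let $a(\lambda,z,t',x)$ be
admissible and flat, with values in $\C^P$, where $t'$ denotes additional times.
For any polydisc $\Omega'\Subset\Omega$ and any $\delta>0$ there is an admissible
flat function $u(\lambda,z,t',\xi)$, defined for $(z,t')$ near zero and
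$\xi\in\Omega'$, with
\[
D_\nu u=a(\lambda,z,t',\xi+u),\qquad |u|<\delta .
\]
If, for some $\lambda$, a constant complex vector field in $t'$ annihilates $a$,
then it annihilates $u$ for the same $\lambda$.
\end{prop}

\begin{proof}
Shrinking the domains, we may assume that each derivative of $a$ is bounded.
Replace $z$ by $\eps z$. Take a cutoff $\chi(z)$ equal to 1 on $|z|\leqslant1$ and
supported in $|z|\leqslant2$, and define
\begin{equation}
u_0=0,\qquad
u_{j+1}=K_\nu\bigl[\eps\chi\,a(\lambda,\eps z,t',\xi+u_j)\bigr].
\label{iter}
\end{equation}
The space $H^2(\R^2)$ is an algebra embedded in $L^\infty$, and $a$ is holomorphic
in its last argument. So for small $\eps$ the map in (\ref{iter}) preserves a
small ball of $H^2$, and its derivative there has norm at most $1/2$, uniformly
in $(\lambda,t',\xi)$. The iterates converge to a solution $u=O(\eps)$.

By (\ref{Gest}), each $u_j$ is smooth in the parameters with values in every $H^s$.
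Each $u_j$ is also holomorphic in $\mu$ and $\xi$, flat, and has the last stated
property. It remains to bound every derivative of $u_j$ uniformly in $j$,
with $\eps$ fixed.

To a derivative $\p^\kappa$ assign the pair $(r,l)$, where $r$ is its order in
$\mu$ and $l$ is its total order in the other variables. Order the pairs
lexicographically. Since $K_\nu$ commutes with all derivatives except $\p_\mu$,
\[
\p^\kappa u_{j+1}=
K_\nu\bigl[\eps\chi\,a_x(\lambda,\eps z,t',\xi+u_j)\,\p^\kappa u_j\bigr]+R_j .
\]
The terms of $R_j$ in which $K_\nu$ is not differentiated contain only earlier
derivatives of $u_j$. The terms in which it is differentiated cost extra
derivatives in $z$, $\bar z$, but contain fewer than $r$ derivatives of $u_j$ in
$\mu$, so they too involve only earlier pairs. By induction,
\[
\|\p^\kappa u_{j+1}\|_{H^2}\leqslant\tfrac12\|\p^\kappa u_j\|_{H^2}+C_\kappa .
\]
Hence the iterates converge in $C^\infty$, and all the stated properties pass to
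the limit.
\end{proof}

\subsection{Wave functions of the multidimensional hierarchy}
Let $v$ be an $x$-analytic solution on $U\times\Omega$, with $U$ a cube.
There is a formal solution of (\ref{lin}),
\begin{equation}
\hat\Psi=\sum_{j\geqslant0}\Psi_j\lambda^{-j},\qquad \Psi_0=x,\quad\Psi_1=v .
\label{formal}
\end{equation}
Indeed, with $B_\alpha=\p_{\alpha'}+v_\alpha\cdot\p_x$, the equations are
$\p_\alpha\Psi_{j+1}=B_\alpha\Psi_j$. They hold for $j=0$.
For $j\geqslant1$ they are compatible, because
\[
\p_\beta B_\alpha\Psi_j-\p_\alpha B_\beta\Psi_j=[B_\alpha,B_\beta]\Psi_{j-1}=0
\]
by (\ref{hier}). The Poincar\'e lemma gives all the $\Psi_j$ on $U\times\Omega$.

\begin{prop}\label{PW}
For any polydisc $\Omega'\Subset\Omega$ and any $\delta>0$, there is an
admissible solution $\Psi^+$ of (\ref{lin}), defined for $t$ near zero and
$x\in\Omega'$, which has Taylor series (\ref{formal}) at infinity and satisfies
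$|\Psi^+-x|<\delta$.
\end{prop}

\begin{proof}
We make $m+1$ admissible changes of the variable $x$. Each of them can be made
arbitrarily close to the identity on any smaller polydisc, after shrinking $U$.
By the Cauchy estimates, each then has an admissible inverse on a slightly
smaller polydisc. We fix in advance a finite chain of polydiscs between
$\Omega$ and $\Omega'$ and do not mention it again.

\emph{Step 1: flat coefficients.}
We use the Borel-Ritt construction. Put $\sigma=(1-i\lambda)^{-1}$, so that
$\re\sigma\geqslant0$ on $\Delta^+$, and rewrite (\ref{formal}) as
$x+\sum_{j\geqslant1}\Theta_j\sigma^j$. For $b_j>0$ set
\[
\Theta=x+\sum_{j\geqslant1}\Theta_j\,\sigma^j\bigl(1-e^{-b_j/\sqrt\sigma}\bigr).
\]
The factor multiplying $\Theta_j$ is smooth on $\Delta^+$ and has Taylor series
$\sigma^j$. It is bounded by $b_j|\sigma|^{j-1/2}$ for $|\arg\sigma|<\pi$, so by the
Cauchy estimates it tends to zero in $C^{j-1}(\Delta^+)$ as $b_j\to0$.
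For sufficiently small $b_j$, the sum $\Theta$ is admissible, is as close to $x$ as
we wish, and has Taylor series (\ref{formal}).

Take $\Theta$ as the new variable $x$. Since $(\lambda+i)^{-1}L_\alpha\Theta$ is
flat, the operators $(\lambda+i)^{-1}L_\alpha$ become $e_\alpha+a_\alpha\cdot\p_x$,
where
\[
e_\alpha=\frac{\p_{\alpha'}-\lambda\p_\alpha}{\lambda+i}
\]
and the $a_\alpha$ are admissible and flat. The constant vectors $e_\alpha$ are
linearly independent at every point of $\Delta^+$. Let $E^k_\mu$ be the span of
those belonging to the $k$-th series of times, and let
$E_\mu=\bigoplus_kE^k_\mu$. Extend $e_\alpha\mapsto a_\alpha$ to a linear map
$e\mapsto a(e)$ on $E_\mu$. Commutativity means that
\begin{equation}
\p_ea(e')-\p_{e'}a(e)+[a(e),a(e')]=0 .
\label{curv}
\end{equation}
A further change $x=X(\lambda,t,\xi)$ replaces $a(e)$ by $-X_\xi^{-1}R(e)$, where
$R(e)=\p_eX-a(e)|_{x=X}$. By (\ref{curv}),
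\begin{equation}
\p_eR(e')-\p_{e'}R(e)=a(e)_xR(e')-a(e')_xR(e).
\label{Rid}
\end{equation}

We now remove the coefficients one series at a time, as in the standard proof
of the Koszul-Malgrange theorem \cite{KM}. Suppose that $a$ vanishes on
$E^l_\mu$ for $l<k$. We construct $X$ such that $R$ vanishes on $E^l_\mu$ for
$l\leqslant k$.

\emph{Step 2: reduction of a series of times to a plane.}
Put $d=N-1$. The formula
\[
\frac{w^k(\lambda)}{(\lambda+i)^d}=\sum_{j=0}^dz_j\mu^j,\qquad z_{d-j}=\bar z_j,
\]
defines linear coordinates on the space $\R^N$ of the times $t^k$.
The space $E^k_\mu$ is the kernel of this linear form on $\C^N$.
Let $\Pi$ be the real plane $z_1=\dots=z_{d-1}=0$, with coordinate $z=z_0$.
Define a real projection of $\R^N$ onto $\Pi$ by
\[
\pi_\mu(t^k)=\sum_{j=0}^dz_j\mu^j\,\frac{1-|\mu|^{2(d-j)}}{1-|\mu|^{2d}} .
\]
Cancelling the factor $1-|\mu|^2$ shows that $\pi_\mu$ is smooth on the closed disc.
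The relations $z_{d-j}=\bar z_j$ give
\[
\pi_\mu+\mu^d\,\overline{\pi_\mu}=\sum_{j=0}^dz_j\mu^j .
\]
Therefore $E^k_\mu$, which has dimension $N-1$, is spanned by the real space
$\ker\pi_\mu$ and the vector $D=\p_{\bar z}-\mu^d\p_z$ tangent to $\Pi$.
This holds also for $|\mu|=1$.

\emph{Step 3: the change of variable.}
On the subspace $\Sigma=\{t:t^k\in\Pi\}$, put $X=\xi+u$, where $u$ is given by
Proposition \ref{PN} for the function $a(D)$. Then $R(D)=0$ on $\Sigma$.
For $e'\in E^l_\mu$, $l<k$, relation (\ref{curv}) gives $\p_{e'}a(D)=0$.
Hence $R(e')=\p_{e'}u=0$ on $\Sigma$.

Write an arbitrary small $t$ as $t_0+e$, with $t_0\in\Sigma$ and
$e\in\ker\pi_\mu$. Extend $X$ by solving $dX/d\tau=a(e)$ along the segment
$t_0+\tau e$, $0\leqslant\tau\leqslant1$. The result is smooth in all variables and
holomorphic in $\xi$, and $X-\xi$ is flat and small.
By (\ref{curv}) and the real Frobenius theorem, $R(e)=0$ for all
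$e\in\ker\pi_\mu$. Then (\ref{Rid}) gives $\p_eR(e')=a(e)_xR(e')$ along the segments.
So $R(D)$ and $R(e')$, $e'\in E^l_\mu$, $l<k$, vanish everywhere.

The projection $\pi_\mu$ is not holomorphic in $\mu$, but $X$ is.
To see this, apply $\p_{\bar\mu}$ to the equations $R(e_\alpha)=0$ of the $k$-th
series, whose coefficients are holomorphic in $\mu$.
The function $Y=\p_{\bar\mu}X$ satisfies $\p_eY=a(e)_xY$ for all $e\in E^k_\mu$,
and in particular along the segments. It vanishes on $\Sigma$, so $Y=0$.

Thus $X$ is admissible. The new coefficients are admissible and flat, satisfy
(\ref{curv}), and vanish on $E^l_\mu$ for $l\leqslant k$. After $m$ such steps all
coefficients vanish. The last variable $\xi$, as a function of the original
$(\lambda,t,x)$, is the required $\Psi^+$. It differs from $\Theta$ by a flat function.
\end{proof}

\subsection{Reconstruction of the dressing data}
We can now complete the proof of Theorem \ref{T1}.
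Proposition \ref{PW} and its complex conjugate give wave functions $\Psi^\pm$ on
$\Delta^\pm$, close to $x$ and with the same Taylor series at infinity.
Let them be defined on the ball $|t|<2r$. For real $\lambda$, define $T$ on a
fixed polydisc by
\[
\Psi^+=T(\lambda,t,\Psi^-).
\]
The function $T(\lambda,t,X)-X$ is flat. Applying $L_\alpha$ gives
$(\p_{\alpha'}-\lambda\p_\alpha)T=0$. These real vector fields span the kernel of
$t\mapsto w(\lambda)$, so $T$ is constant on the fibres of this map in the ball.

Put $\rho^2=\sum_{n=1}^N\lambda^{2n-2}$. Take a cutoff $0\leqslant\chi\leqslant1$
on $\R^m$, equal to 1 on the ball of radius $r$ and supported in the ball of
radius $3r/2$. Define
\begin{equation}
S^k_n(\lambda,W)=\chi(W/\rho)\,\frac{\lambda^{n-1}W^k}{\rho^2},\qquad
F(\lambda,X,W)=T(\lambda,S(\lambda,W),X).
\label{S}
\end{equation}
We have $|S|\leqslant3r/2$, and each derivative of $S$ is bounded.
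Hence $F-X$ is rapidly decreasing. For $|t|<r$, the point $S(\lambda,w(\lambda))$
is the point nearest to the origin in the fibre through $t$.
So (\ref{RH}) holds, and $\Psi^\pm$ is a regular solution with potential $v$.

\subsubsection*{The divergence-free case}
If $\operatorname{div}_xv=0$, the Jacobians $\det\Psi^\pm_x$ solve (\ref{lin}) and
equal $1+O(\lambda^{-2})$. Write them as $J^\pm(\lambda,t,\Psi^\pm)$.
Then $(\p_{\alpha'}-\lambda\p_\alpha)J^\pm=0$. Replace the first component of
$\Psi^\pm$ by
\[
\int_0^{\Psi^{\pm,1}}
\frac{dX^1}{J^\pm(\lambda,t,X^1,\Psi^{\pm,2},\dots,\Psi^{\pm,P})}.
\]
The new functions solve (\ref{lin}), are close to $x$, and have unit Jacobian.
They still have a common Taylor series, beginning with $x+v/\lambda$.
Formula (\ref{S}) now gives $\det F_X=1$. Theorem \ref{T1} is proved.

\subsection{Global real solutions}
We use the theorem of Shnirelman \cite{Shn} and Forstneri\v c \cite{For} in the
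following form. \emph{Let $C_\mu$, $|\mu|=1$, be a smooth family of smooth Jordan
curves surrounding the origin. For each $c\in C_1$ there is exactly one function
$g$, continuous on the closed disc, holomorphic inside and without zeros, such
that $g(\mu)\in C_\mu$ for $|\mu|=1$ and $g(1)=c$. It is smooth on the closed disc.}

Fix real dressing data and times $t$. The curves $\exp i\Gamma(\lambda,w(\lambda))$
are Jordan curves surrounding the origin. Since $w$ is a polynomial and
$\gamma-\xi$ is rapidly decreasing, the family is smooth also at $\lambda=\infty$,
where the curve is the unit circle. The substitution $g=e^{i\Psi}$, $c=e^{ix}$
shows that (\ref{RHreal}) has a unique solution. By uniqueness, $\Psi-x$ is periodic
in $x$. On the boundary,
\begin{equation}
\Psi=\gamma(\lambda,w,\varphi),\qquad\varphi(\infty)=x,
\label{par}
\end{equation}
with a smooth real function $\varphi$.

Put $\tau=\gamma_\xi(\lambda,w,\varphi)$. The difference quotients
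$(\gamma(\lambda,w,\varphi+s)-\gamma(\lambda,w,\varphi))/s$,
$0<s\leqslant2\pi$, never vanish, and they join $\tau$ to the constant 1.
So $\tau$ has winding number zero. Hence there is a holomorphic function $h$,
smooth and without zeros on $\Delta^+$, such that $\tau/h>0$ on the boundary.

The linearization of (\ref{par}) is $\delta\Psi-\tau\,\delta\varphi=f$, with
$\delta\varphi$ real and $\delta\varphi(\infty)$ prescribed. It gives
$\im(\delta\Psi/h)=\im(f/h)$. The Schwarz formula determines $\delta\Psi/h$ up to a
real constant, and $\delta\varphi(\infty)$ fixes this constant.
Thus the linearization is invertible in every H\"older space $C^{r,1/2}$.
By the implicit function theorem and uniqueness, $\Psi$ and $\varphi$ are smooth
in all variables. Taking $f=0$ shows that $\Psi_x$ is a constant multiple of $h$.
Since $\Psi_x(\infty)=1$, it has no zeros.

The potential $v$ is real, because $\Psi-\varphi$ is flat. On the real line,
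\[
\frac{L_\alpha\Psi}{\Psi_x}=\frac{L_\alpha\varphi}{\varphi_x}\in\R .
\]
The left side is holomorphic in the half-plane, continuous on $\Delta^+$ and zero
at infinity. Hence it vanishes, and $v$ solves (\ref{hier}) on the whole space.

\subsubsection*{Extension of local solutions}
Let $v$ be a real $x$-analytic germ. Choose $0<b<1$ so that Proposition \ref{PW}
applies on the disc $|x|<3b$. Take a cutoff $\theta$ equal to 1 on $[-b,b]$ and
supported in $[-2b,2b]$. With $S$ from (\ref{S}), put
\[
\gamma(\lambda,W,\xi)=\xi+\theta(\xi)
\bigl(\Psi^+(\lambda,S(\lambda,W),\xi)-\xi\bigr),\qquad|\xi|\leqslant\pi,
\]
and extend $\gamma-\xi$ periodically. If $\delta$ in Proposition \ref{PW} is small,
then $\re\gamma_\xi>1/2$. So we can reparametrize each curve $\Gamma(\lambda,W)$ by
its real part $\xi'=\re\gamma$. In this parametrization it has the form
$\xi'+i\kappa(\lambda,W,\xi')$, with $\kappa=\im\gamma$ periodic.

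For real $v$ we take the series (\ref{formal}) with real coefficients.
Then $\im\Psi^+$ is flat for real $\lambda$ and $\xi$. Each derivative of the change
of parameter and of its inverse is bounded, so $\kappa$ is rapidly decreasing.
Thus $\xi'+i\kappa$ are real dressing data.

Let $\lambda$ be real, and let $(t,x)$ be real and small. Lift the segment from $t$
to $S=S(\lambda,w(\lambda))$ along the real distribution spanned by the $L_\alpha$.
The lift ends at a point $(S,\xi)$ with $\xi$ real and $|\xi-x|\leqslant C|t|$.
The constant does not depend on $\lambda$, since the frame $e_\alpha$ and the
coefficients $v_\alpha/(\lambda+i)$ are continuous on $\R\cup\{\infty\}$.
The function $\Psi^+$ is constant along the lift, so
\[
\Psi^+(\lambda,t,x)=\Psi^+(\lambda,S,\xi)\in\Gamma(\lambda,w(\lambda)).
\]
By uniqueness, $\Psi^+$ is the solution of (\ref{RHreal}) for $(t,x)$ near the
origin. The global potential therefore has the germ $v$, and Theorem \ref{T2} is proved.

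\subsection{Solutions without wave functions}
Complex vector fields without first integrals were found by Nirenberg \cite{Nir}.
Jacobowitz and Treves \cite{JT} gave such examples for CR structures of
Lorentzian Levi signature. Here the coefficients must also solve (\ref{hier}),
and one example must serve for all nonreal $\lambda$. We use concentrated solutions
of the transposed equation, following H\"ormander \cite{Hor}.

Both examples of Theorem \ref{T3} are treated together.
Put $\eps_j=e^{-\omega(k_j)}/k_j$. Let $\varrho$ be the convolution of the
normalized indicator functions of the intervals $[2^{-l},2^{1-l}]$,
$l\geqslant1$. It is smooth and supported in $[1,2]$. Its Fourier transform is an
exponential times a convergent product of factors $\sin(c_l\zeta)/(c_l\zeta)$, so it
has only real zeros. With $\Lambda(u)=\int_{-\infty}^u\varrho$ and
$s=\frac12(y_1^2-y_2^2-\dots-y_m^2)$, the second example is
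\begin{equation}
v=s+\mathbf 1_{\{y_1>0\}}\sum_j\eps_jk_j^{-1/2}\Lambda(k_js)\cos k_jx .
\label{example2}
\end{equation}
Each term of the sum vanishes near $y_1=0$, and the series converges locally in
$C^\infty$. So $v$ is smooth and has the stated Hessian.
Both (\ref{example}) and (\ref{example2}) have the form (\ref{stat}).

Restrict the equation (\ref{lin}) with $\alpha=(1,1)$ to $y_2=\dots=y_m=0$, and
write $y=y_1$, $t=t^1_2$. It becomes
\begin{equation}
(\p_t-\lambda\p_y+a\p_x)\Psi=0,\qquad
a=y+\sum_l\eps_l\,b(\sqrt{k_l}\,y)\cos k_lx .
\label{slice}
\end{equation}
Here $b(\eta)=\eta^2$ in the first example, and
$b(\eta)=\mathbf 1_{\{\eta>0\}}\,\eta\varrho(\eta^2/2)$ in the second.
By conjugation and translation, it suffices to consider $\im\lambda<0$ and the
point $t=y=0$, $x=x_0\in[0,2\pi]$. Put $p=(t,y,x-x_0)$.

We choose the $k_j$ inductively. Let $a_j$ be the function $a$ with the sum
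restricted to $l<j$. It is real analytic near $y=0$, and $a_j=y+O(y^2)$.
All estimates at the $j$-th step are uniform on the compact set
\[
Q_j=\{(\lambda,x_0):|\lambda|\leqslant j,\ \im\lambda\leqslant-1/j,\
0\leqslant x_0\leqslant2\pi\}.
\]
The Cauchy-Kovalevskaya theorem gives a solution of $\lambda Z_y=a_jZ_x$ with
$Z|_{y=0}=x-x_0$. It has the form $Z=x-x_0+y^2/(2\lambda)+O(y^3)$.
Set $\varkappa=(4\im\lambda^{-1})^{-1}>0$ and
\[
\Phi=iZ-Z^2-\varkappa(t+y/\lambda)^2=i(x-x_0)+q(p)+O(|p|^3),
\]
where
\[
q(\tau,\eta,\xi)=\frac{i\eta^2}{2\lambda}-\xi^2-\varkappa(\tau+\eta/\lambda)^2 .
\]
The form
$\re q=-\frac14\eta^2\im\lambda^{-1}-\xi^2-\varkappa(\tau+\eta\re\lambda^{-1})^2$
is negative definite. So $\re\Phi\leqslant-c_j|p|^2$ on a ball
$|p|\leqslant r_j\leqslant1/j$, with $c_j>0$.

Take a cutoff $\chi_j$ supported in this ball and equal to 1 near its centre. Put
\[
h=\chi_jZ_xe^{k\Phi}=e^{ik(x-x_0)}H(\sqrt k\,p),\qquad
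g=h_t-\lambda h_y+(a_jh)_x .
\]
The function $Z_xe^{k\Phi}$ is annihilated by the operator defining $g$.
So $g$ is supported where $d\chi_j\neq0$, and it is exponentially small in $k$.
Also $H\to e^q$ as $k\to\infty$, under a fixed Gaussian majorant.
By the assumptions on $\omega$, we can choose $k=k_j>k_{j-1}$ so large that, on $Q_j$,
\begin{equation}
\|(1+\eta^2)(H-e^q)\|_{L^1}\leqslant\frac1j,\qquad
k_j^{3/2}\|g\|_{L^1}\leqslant\frac{\eps_j}{j},\qquad
k_j\eps_j\leqslant2^{-j}\eps_{j-1},
\label{choice}
\end{equation}
where $k_0=\eps_0=1$. Denote the resulting functions by $h_j$, $H_j$, $g_j$.
This completes the construction of $v$.

Now fix $(\lambda,x_0)$, and let $\Psi$ be a $C^1$ solution of (\ref{slice}) near
$p=0$. For large $j$, integration by parts gives
\[
\int(a-a_j)\Psi_xh_j\,dp=\int\Psi g_j\,dp .
\]
By the last condition in (\ref{choice}), $|a-a_{j+1}|\leqslant C2^{-j}\eps_j$ for
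$|y|\leqslant1$. Multiply the identity by $2e^{ik_jx_0}k_j^{3/2}/\eps_j$, and put
$p'=\sqrt{k_j}\,p=(\tau,\eta,\xi)$. Using (\ref{choice}), we obtain
\[
\int b(\eta)H_j(p')\,\Psi_x\bigl(p'/\sqrt{k_j}\bigr)
\left(1+e^{2ik_jx_0}e^{2i\sqrt{k_j}\,\xi}\right)dp'\longrightarrow0 .
\]
Since $r_j\to0$, we may replace $\Psi_x$ by its value at $p=0$, and then $H_j$ by
$e^q$. The oscillating term tends to zero by the Riemann-Lebesgue lemma.
Integrating in $\tau$ and $\xi$, we find
\[
\Psi_x\big|_{p=0}\int_\R b(\eta)\,e^{i\eta^2/(2\lambda)}\,d\eta=0 .
\]
In the first example the integral is
$\frac{\sqrt\pi}2\bigl(-i/(2\lambda)\bigr)^{-3/2}$.
In the second it is $\int\varrho(u)e^{iu/\lambda}du$.
Neither vanishes for $\im\lambda<0$. Hence $\Psi_x=0$ at the given point, and
Theorem \ref{T3} is proved.

\begin{rem}
For equation (\ref{5eq}) and nonreal $\lambda$, the operators $L_1$, $L_2$ define a
CR structure whose Levi form is proportional to $(v_{y_ky_l})$.
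Example (\ref{example2}) thus belongs to the nondegenerate, contact case, whose
geometry is studied in \cite{KrM}. It uses the fact that the cone $s>0$ has two
components. We do not know whether every smooth real solution with definite
Hessian comes locally from (\ref{RHreal}).
\end{rem}

\end{document}
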